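\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem*{oss}{Remark}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\z}{\zeta}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Our}{\mathcal{O}^{\mathrm{ur}}}
\newcommand{\Cf}{\mathbf{C}^{\flat}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tv}{\tilde v}

\begin{document}

\title[Radical extensions of $p$-adic fields]{Ramification groups and Artin conductors of radical extensions of arbitrary $p$-adic fields}
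\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the higher ramification groups of $F(\z_m,\sqrt[m]{a})/F$ for every finite extension $F$ of $\Q_p$, with no condition on $p$, $m$, $a$ or the ramification of $F$. The large breaks are given by one logarithmic derivative of $a$ and the different of the base field. The small ones are pole orders of two explicit Laurent series. As applications we obtain the Artin conductors and the discriminants, and we show that for odd $p$ all positive upper breaks lie in $\frac{1}{p(p-1)}\Z$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the wild ramification of the fields $F(\z_m,\sqrt[m]{a})$, where $F$ is any finite extension of $\Q_p$; by completion this covers every prime of every number field. We make no hypothesis on $p$, on $m$ or on $a\in F^\times$, and several radicals may be adjoined at once.

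Viviani \cite{viv} found the ramification groups and Artin conductors for $F=\Q_p$, when $m$ is odd and $v_p(a)$ is either prime to $p$ or divisible by $p^{v_p(m)}$. Coleman and McCallum \cite{cm} and Prapavessi \cite{pra} had computed the conductor of $\Q_p(\z_{p^n},\sqrt[p^n]{a})$ over $\Q_p(\z_{p^n})$ for all $a\in\Q_p^\times$, and from this Sharifi \cite{sh1} had obtained the ramification groups over $\Q_p$. The conductors are also known for unramified $F$ (Miki \cite{mik}, Sharifi \cite{sh2,sh3}). Obus \cite{obu} treated $p=2$ over an unramified base. For $a$ in a cyclotomic field he found the last break when $a$ is ``$p$-primitive'', and an upper bound otherwise.

Less is known when $F$ is ramified. Suppose that $\z_{p^n}\in F$. Then an individual conductor can be extracted from an explicit reciprocity law \cite[Chapter VII]{fv}, and Hamada \cite{ham} gave formulas in some cases. Sharifi \cite{sh4} found the least conductor with $v(a-1)$ fixed, and described the search for a general recipe as a difficult question. Without the roots of unity, Sen's theorem \cite{sen} gives the breaks up to a bounded error, but we know of no earlier general formula.

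We describe the results. We may replace $F$ by a field $K$ with algebraically closed residue field which contains $\z_p$ ($\z_4$ if $p=2$). The whole filtration is then determined by the numbers $u_n(a)$, the last upper break of the normal closure of $K(\sqrt[p^n]{a})/K$, for $a\notin K^{\times p}$. Let $e=v(p)$, $e_0=e/(p-1)$, and let $d-1$ be the exponent of the absolute different of $K$. If $p\nmid v(a)$, put $\delta=0$. Otherwise write $a=\alpha^p(1+\gamma)$ with $i=v(\gamma)$ maximal, and put
$$\delta=\min\Big\{v\Big(p\,\frac{d\log\alpha}{d\log\pi}+\frac{\gamma}{1+\gamma}\,\frac{d\log\gamma}{d\log\pi}\Big),\ d+\frac ip\Big\}.$$
Our main result (Theorem \ref{main}) is
$$u_n(a)=\begin{cases}ne+e_0-\delta&\text{if this number is at least }2e_0,\\
\max\{P_n(\eta),\,P_n(\omega)+u_1(a)/p\}&\text{otherwise.}\end{cases}$$
Here $u_1(a)=pe_0-i$ (with $i=0$ if $p\nmid v(a)$), $\omega$ and $\eta$ are Laurent series obtained from $a$ and from an Eisenstein equation of $K$, and $P_n$ is the order of the pole modulo $p^n$.

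For the first line we climb the tower of the fields $K(\sqrt[p^j]{a})$, as in \cite{viv,obu}. Instead of constructing uniformizers, we differentiate the equation $y^{p^n}=a$ and determine the exact valuation of the error term. For the second line we pass to characteristic $p$ by the field of norms and compute a radius of convergence. Three comments are in order.

(1) The first line applies to every $a$ once $ne\ge d+2e_0$. If $p$ is odd and $F/\Q_p$ is tame, it applies to all $n\geq2$. The second line is less compact, since it needs recursions on power series modulo $p^n$. Neither line uses a uniformizer of a proper extension of $K$.

(2) The Hasse--Arf theorem fails in a very limited way: over $K$ all the breaks lie in $\frac1p\Z$.

(3) Some ideas of the second part come from elsewhere. Abrashkin passed from Kummer to Artin--Schreier--Witt equations by the field of norms in \cite{ab1}. In \cite{ab2} he recovered ramification groups from the connection of an \'etale $\varphi$-module, for groups of nilpotency class less than $p$; our groups have unbounded class. The reading of breaks as radii is that of \cite{as,xia}, and the product $\Lambda$ of Section 5 comes from \cite{kis}. Terms like $P_n(\omega)+u_1/p$ are known for groups of order $p^3$ in characteristic $p$ \cite{eld}.

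Section 2 recalls the known results that we use. Section 3 reduces the problem to the numbers $u_n(a)$. Sections 4 and 5 treat the large and the small breaks. Section 6 assembles the ramification groups and derives conductors and discriminants.

\section{Some results on radical extensions}

\begin{nota}
Put $q=p$ if $p$ is odd and $q=4$ if $p=2$. The field $K$ has characteristic $0$ and is complete for a discrete valuation $v$, with uniformizer $\pi$, $v(\pi)=1$, and algebraically closed residue field $k$ of characteristic $p$. We put $W=W(k)$, $e=v(p)$, $e_0=e/(p-1)$, and we let $d-1$ be the exponent of the different of $K/W[1/p]$; thus $d\ge e$. \emph{Unless stated otherwise, $\z_q\in K$.} A \emph{radical group} over a field $M$ is a subgroup of $\overline M^\times$ which contains $M^\times$ with finite index.
\end{nota}

\begin{teo}[Kneser \cite{kne}]
Let $M$ be a field of characteristic $0$ containing $\z_4$ and $\z_l$ for every prime $l$. Then $[M(\Delta):M]=[\Delta:M^\times]$ for every radical group $\Delta$ over $M$.
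\end{teo}

This applies to $K$ and its finite extensions. In particular $[K(\sqrt[p^n]{a}):K]=p^n$ if $a\notin K^{\times p}$. The next consequence is well known \cite{gh}.

\begin{cor}\label{cog}
If $\Delta$ is a radical group over $K$ and $K\subset M\subset K(\Delta)$, then $M=K(\Delta\cap M)$.
\end{cor}
\begin{proof}
We have $[K(\Delta):M]=[\Delta M^\times:M^\times]=[\Delta:\Delta\cap M]$. Hence $[M:K]=[\Delta\cap M:K^\times]=[K(\Delta\cap M):K]$.
\end{proof}

\begin{teo}[Schinzel {\cite[Theorem 2]{sch}}]\label{schinzel}
Let $M$ be a field of characteristic $0$ containing exactly $w$ roots of $X^m-1$. The Galois group of $X^m-a$ over $M$ is abelian if and only if $a^w$ is an $m$-th power in $M$.
\end{teo}

\begin{defi}
The level of $a\in K^\times\setminus K^{\times p}$ is $i(a)=\max_{\alpha\in K^\times}v(a/\alpha^p-1)$.
\end{defi}

\begin{lem}\label{degp}
(i) If $p\nmid v(a)$ then $i(a)=0$. Otherwise $0<i(a)<pe_0$ and $p\nmid i(a)$. The break of $K(\sqrt[p]{a})/K$ is $pe_0-i(a)$.

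(ii) Let $M/K$ be cyclic of degree $p$ with break $b$, and let $\gamma\in M$ have $v_M(\gamma)=j\ge b$. Then $v(N_{M/K}(1+\gamma)-1)\ge (j+(p-1)b)/p$.
\end{lem}
\begin{proof}
See \cite[Section 3]{obu} and \cite[Chapter V, Section 3, Lemmas 4 and 5]{ser}.
\end{proof}

We write $G_K^u$ for the upper ramification groups of the absolute Galois group. For a finite extension $M/K$, Galois or not, the Herbrand function $\psi_{M/K}$ is transitive in towers, and (\cite[Chapter IV, Section 3]{ser}, \cite[Section 1]{win})
\begin{equation}\label{herb}
G_K^u\cap G_M=G_M^{\psi_{M/K}(u)}.
\end{equation}

\begin{defi}
For $y\in\overline K\setminus K$, let $u(y)$ be the largest $u\geq0$ such that $G_K^u$ moves $y$. For $y\in K$ put $u(y)=-1$. For $a\notin K^{\times p}$ put $u_n(a)=u(\sqrt[p^n]{a})$.
\end{defi}

Since $G_K^u$ is normal, $u_n(a)$ does not depend on the choice of the root.

\section{Reduction to the prime power case}

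We show here that the numbers $u_n(a)$ determine all the ramification groups, first over $K$ and then over a finite extension of $\Q_p$.

\begin{pro}\label{red}
Let $\Delta$ be a radical group over $K$ and let $u\ge0$. The subfield of $K(\Delta)$ fixed by $G_K^u$ is $K(\Delta_u)$, where $\Delta_u$ is the group $\{y\in\Delta: u(y)<u\}$.

Let $y\in\Delta\setminus K^\times$ have order $p^nm'$ modulo $K^\times$, with $p\nmid m'$. If $n=0$ then $u(y)=0$. If $n\ge1$ then $a=y^{p^nm'}$ is not in $K^{\times p}$, and $u(y)=u_n(a)$.
\end{pro}
\begin{proof}
The first assertion is Corollary \ref{cog}. For the second, $K(y)$ is the compositum of $K(y^{m'})$ and of the tame extension $K(y^{p^n})$. If $n\geq1$ and $a\in K^{\times p}$, then $y^{p^{n-1}m'}\in K$ because $\z_p\in K$, a contradiction.
\end{proof}

Now let $F/\Q_p$ be finite, let $\breve F$ be the completion of its maximal unramified extension, and put $K=\breve F(\z_q)$. Let $L=F(\z_m,\sqrt[m]{a_1},\dots,\sqrt[m]{a_l})$ with $a_j\in F^\times$, and $G=\Gal(L/F)$. The group $G^0$ is $\Gal(L\breve F/\breve F)$. For $u>0$ the group $G^u$ fixes the roots of order prime to $p$, so to describe it we may assume that $m$ is a power of $p$.

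\begin{pro}\label{desc}
Let $m$ be a power of $p$ and let $u>0$.

(i) If $K/\breve F$ is tame, of degree $e_1$, then $G^u$ is the image of $G_K^{e_1u}$. This is always the case for odd $p$.

(ii) Otherwise $p=2$ and $F(\z_4)/F$ is ramified; let $c$ be its break. For $u>c$, the group $G^u$ is the image of $G_K^{2u-c}$. For $u\le c$, it is generated by the image of $G_K^u$ and of any $\iota\in G_F$ such that
$$\iota(\z)=\z^{N_{F/\Q_2}(x)^{-1}}\quad(\z\in\mu_{2^\infty}),\qquad \iota(\sqrt b)=(x,b)\sqrt b\quad(b\in F^\times).$$
Here $(\ ,\ )$ is the quadratic Hilbert symbol, and $x$ is any element of $1+\mathfrak m_F^c$ with $(x,-1)=-1$.
\end{pro}
\begin{proof}
Part (i) and the case $u>c$ follow from \eqref{herb}. Let $R$ be generated by all the $2$-power roots of elements of $F$, and put $\mathcal G=\Gal(R/F)$. For $u\le c$ the image of $G_K^u$ has index $2$ in $\mathcal G^u$ and fixes $\z_4$, while $\iota$ moves $\z_4$. So it suffices to show that $\iota\in\mathcal G^c$.

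The Kummer cocycles and the cyclotomic character $\chi$ embed $\mathcal G$ in $A\rtimes\Z_2^\times$, where $A$ is a product of copies of $\Z_2$. If $g=(\kappa_g,\chi_g)$, then
\begin{equation}\label{comm}
[g,h]=(\chi_g-1)\kappa_h-(\chi_h-1)\kappa_g\in A.
\end{equation}
Choose $g\in\mathcal G^c$ with $\chi_g\equiv3\pmod4$. For all $h,h'\in\mathcal G$ we get
$$[h,h']=\frac{\chi_h-1}{\chi_g-1}[g,h']-\frac{\chi_{h'}-1}{\chi_g-1}[g,h].$$
The coefficients are in $\Z_2$ and $\mathcal G^c$ is closed and normal, so $\mathcal G^c$ contains all commutators. By Kummer theory over $F(\mu_{2^\infty})$ and Theorem \ref{schinzel}, the maximal abelian subextension of $R/F$ is $F(\mu_{2^\infty},\sqrt{F^\times})$. On this field $\iota$ is the norm residue symbol of $x$, which lies in the $c$-th ramification group by local class field theory.
\end{proof}

\section{$K(\sqrt[p^n]{a})/K$ when the break is large}

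A \emph{lift} of $x\in K^\times$ is a series $X\in t^{v(x)}W[[t]]^\times$ with $X(\pi)=x$. We put
$$\ell(X)=\pi X'(\pi)/X(\pi)\in\OO_K.$$
Fix a lift $\Pi$ of $p$ and put $E=p-\Pi$. Then $E$ is a unit times the minimal polynomial of $\pi$. So it generates the kernel of $W[[t]]\to\OO_K$, and
$$E(0)=p,\qquad v(\pi E'(\pi))=d.$$
Two lifts of $x$ differ by a factor in $1+EW[[t]]$. Hence $\ell(X)$ modulo $\pi^d$ depends only on $x$.

\begin{defi}
Let $a\in K^\times\setminus K^{\times p}$ have level $i$. If $i=0$, put $\delta(a)=0$. Otherwise write $a=\alpha^p(1+\gamma)$ with $v(\gamma)=i$, choose lifts $A$ of $\alpha$ and $B$ of $\gamma$, and put
$$\delta(a)=\min\Big\{v\Big(p\,\ell(A)+\frac{\gamma}{1+\gamma}\,\ell(B)\Big),\ d+\frac ip\Big\}.$$
In both cases put $w_n(a)=ne+e_0-\delta(a)$.
\end{defi}

\begin{teo}\label{large}
The sequence $u_n(a)$ is strictly increasing, and $u_1(a)=pe_0-i(a)$. If one of the numbers $u_n(a)$, $w_n(a)$ is at least $2e_0$, then they are equal.
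\end{teo}

In particular $\delta(a)$ does not depend on the choices.

\begin{nota}
Choose $a_n$ with $a_0=a$ and $a_{n+1}^p=a_n$, and put $K_n=K(a_n)$. Let $i_n$ be the level of $a_n$ in $K_n$, and let $b_n$ be the break of $K_n/K_{n-1}$. Put
$$x_n=\frac{b_n}{p^{n-1}},\qquad D_n=\Big(1-\frac1p\Big)\sum_{j=1}^nx_j.$$
By Lemma \ref{degp}(i), $b_{n+1}=p^{n+1}e_0-i_n$. By transitivity, the different of $K_n/K$ has valuation $D_n+1-p^{-n}$, where $v$ is normalized on $K$.
\end{nota}

\begin{lem}\label{growth}
If $x_n\le e_0$, then $b_{n+1}\ge(2p-1)b_n$.
\end{lem}
\begin{proof}
We claim that $i_{n-1}\ge(i_n+(p-1)b_n)/p$. The norm of $a_n$ to $K_{n-1}$ is $\pm a_{n-1}$, and $-1$ is a $p$-th power in $K$. So the claim follows from Lemma \ref{degp}(ii) if $i_n\ge b_n$. If $i_n<b_n$, it follows from $b_n\le p^{n-1}e_0\le p^ne_0-b_n=i_{n-1}$. Now substitute $i_j=p^{j+1}e_0-b_{j+1}$ in the claim.
\end{proof}

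\begin{lem}\label{key}
For $n\ge0$ we have $\max\{x_{n+1},e_0\}=\max\{w_{n+1}-D_n,e_0\}$.
\end{lem}
\begin{proof}
Write $\delta=\delta(a)$. Since $x_{n+1}=pe_0-i_n/p^n$, we must prove
\begin{equation}\label{goal}
\min\{i_n/p^n,e\}=\min\{\delta+D_n-ne,\,e\}.
\end{equation}
We have $\ell(X)\equiv v(x)\pmod\pi$ for every lift $X$ of $x$. As $p\nmid i$ when $i>0$, and $d\geq e$, the definitions give
\begin{equation}\label{lev}
\min\{i(a),e\}=\min\{\delta,e\}=\min\{v(\ell(X)),e\}\quad\text{for every lift $X$ of $a$.}
\end{equation}
This settles $n=0$.

Let $n\ge1$. Choose a uniformizer $\pi_n$ of $K_n$. Lifts for $K_n$ are series in a variable $x$, and we write $\ell_n$ for their logarithmic derivative at $\pi_n$. Let $f$ be a lift of $\pi$ and $Y$ a lift of $a_n$. By \eqref{lev} applied to $K_n$, it suffices to show that
\begin{equation}\label{goal2}
v(p^n\ell_n(Y))=D_n+\delta.
\end{equation}
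By Weierstrass preparation, $f(x)-\pi$ is a unit times the minimal polynomial of $\pi_n$ over $K$. So $f'(\pi_n)$ generates the different, and $v(\ell_n(f))=D_n$. Likewise $E(f)$ generates the kernel of $W[[x]]\to\OO_{K_n}$. For $Q\in W[[x]]$ we have
$$\ell_n(1+E(f)Q)=\ell_n(f)\,\pi E'(\pi)\,Q(\pi_n).$$

If $i=0$, let $X$ be a lift of $a$. Then $Y^{p^n}=X(f)(1+E(f)Q)$ for some $Q$, and $\ell(X)$ is a unit. Taking logarithmic derivatives gives \eqref{goal2}.

If $i>0$, write $a_1=\alpha(1+z)$. Then $(1+z)^p=1+\gamma$, and $v(z)=i/p$ because $i<pe_0$. Let $Z$ be a lift of $z\in K_n$; it is $x^j$ times a unit, with $j=p^{n-1}i$. There are $Q_1,Q_2\in W[[x]]$ such that
$$Y^{p^{n-1}}=A(f)(1+Z)(1+E(f)Q_1),\qquad (1+Z)^p=(1+B(f))(1+E(f)Q_2).$$
The second equation gives $(1+B(f))E(f)\,Q_2\equiv pZ\pmod{x^{2j}}$, and the constant term of $(1+B(f))E(f)$ is $p$. Hence $Q_2$ is $x^j$ times a unit, and $v(Q_2(\pi_n))=i/p<e$. Raising the first equation to the power $p$ and differentiating, we obtain
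$$\frac{p^n\ell_n(Y)}{\ell_n(f)}=\Big(p\,\ell(A)+\frac\gamma{1+\gamma}\ell(B)\Big)+\pi E'(\pi)\,(Q_2+pQ_1)(\pi_n).$$
The first summand lies in $K$. The second has valuation $d+i/p$, which is not an integer. So the sum has valuation $\delta$, and \eqref{goal2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Call $n$ \emph{stable} if $x_n>e_0$. In that case Lemma \ref{key} gives $x_n=w_n-D_{n-1}$, hence $w_{n+1}-D_n=e+x_n/p>e_0$. So $n+1$ is stable and $b_{n+1}=b_n+p^ne$. Together with Lemma \ref{growth}, this shows that $b_{n+1}>b_n$ for every $n$.

We claim that
\begin{equation}\label{un}
u_n=x_n+D_{n-1},\qquad \psi_{K_n/K}(u)=p^n(u-D_n)\quad\text{for }u\ge u_n.
\end{equation}
This is clear for $n=1$. Assume it for $n$, so that $\psi_{K_n/K}(u_n)=b_n$. For $u>u_n$ the group $G_K^u$ fixes $K_n$. By \eqref{herb} it fixes $a_{n+1}$ exactly when $p^n(u-D_n)>b_{n+1}$. Since $b_{n+1}>b_n$, we get $u_{n+1}=x_{n+1}+D_n>u_n$. The formula for $\psi$ follows by transitivity.

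If $n$ is stable, \eqref{un} gives $u_n=w_n$. If not, then no $j\le n$ is stable, and Lemma \ref{growth} gives $x_j\le e_0(2-1/p)^{j-n}$. Therefore
$$D_{n-1}<\Big(1-\frac1p\Big)e_0\sum_{l\ge1}\Big(2-\frac1p\Big)^{-l}=e_0.$$
By \eqref{un} and Lemma \ref{key}, both $u_n$ and $w_n$ are at most $e_0+D_{n-1}<2e_0$.
\end{proof}

\begin{oss}
For odd $p$ the theorem holds without the hypothesis $\z_p\in K$. Indeed $K(\z_p)=K(\pi^{1/e_1})$ with $p\nmid e_1$, and passing to this field multiplies $e$, $d$, $i(a)$, $\delta(a)$ and $u_n(a)$ by $e_1$.
\end{oss}

\section{$K(\sqrt[p^n]{a})/K$ when the break is small}

It remains to find $u_n(a)$ when it is less than $2e_0$. We treat the range $u_n(a)<pe_0$, which contains this one.

\begin{nota}
Let $\OO$ be the $p$-adic completion of $W((t))$. Let $\sigma$ be its Frobenius lift with $\sigma(t)=t^p$, and put $\partial=t\,d/dt$, so that $\partial\sigma=p\sigma\partial$. Let $\cR\subset\OO$ consist of the series involving only the powers $t^{-m}$ with $m>0$ and $p\nmid m$. For $X\in\OO$, let $P_n(X)$ be the largest $m\in\Z$ such that the coefficient of $t^{-m}$ is nonzero modulo $p^n$, or $-\infty$ if there is none. For $h\in tW[[t]]$ put
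$$\Lambda=\prod_{j\ge1}\frac{\sigma^j(E)}p,\qquad \cL(h)=\sum_{j\ge0}\frac{\sigma^j(\Lambda h)}{p^j},\qquad \cE(h)=\exp(\cL(h))\big|_{t=\pi}.$$
\end{nota}

Given $a\in K^\times\setminus K^{\times p}$, we make three choices. We shall see that each of them can be made by successive approximation.
\begin{enumerate}
\item Choose $h\in tW[[t]]$ such that $a/(\pi^{v(a)}\cE(h))$ is a Teichm\"uller representative.
\item Choose $s\in\OO^\times$ such that $U=Es/\sigma(s)$ has the form $1+\beta$ with $\beta\in q\cR$.
\item Choose $H\in\cR$ congruent to $h/\sigma(s)$ modulo $(\sigma-U)\OO$.
\end{enumerate}
Then define $\omega,\eta\in\OO$ by the $p$-adically contracting recursions
\begin{equation}\label{rec}
\omega=p\sigma(\omega)-\partial U/U,\qquad U\eta=p\sigma(\eta)+p\sigma(\omega)H-\partial H.
\end{equation}

\begin{teo}\label{small}
If $u_n(a)<pe_0$, then
$$u_n(a)=\max\Big\{P_n(\eta),\ P_n(\omega)+\frac{u_1(a)}p\Big\}.$$
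\end{teo}

We begin with the first choice. Put $\tv(\sum c_mt^m)=\min_m(v(c_m)+m)$.

\begin{lem}\label{ah}
We have $\cL(h)=\cL_0+\cL_1$ with $\exp\cL_0\in1+tW[[t]]$ and $\tv(\cL_1)>e$. The map $\cE$ is a surjective homomorphism from $tW[[t]]$ to $1+\pi\OO_K$.
\end{lem}
\begin{proof}
Suppose that $t^m$ divides $h$, with $m\geq1$, and put $\cL_0=\sum_jp^{-j}\sigma^j(h)$. By Dwork's lemma $\exp\cL_0$ has coefficients in $W$, and it is congruent to $1+h$ modulo $t^{m+1}$. Since $\tv(\sigma^j(\Lambda)-1)\ge(p^{j+1}-1)e$, we have $\tv(\cL_1)\ge(p-1)e+m$. So $\exp\cL_1$ converges at $\pi$, and $\cE(h)\equiv1+h(\pi)\pmod{\pi^{m+1}}$. Surjectivity follows.
\end{proof}

We now recall the period rings and the field of norms. Let $\mathbf C$ be the completion of $\overline K$, let $\Cf$ be its tilt with the induced valuation $v$, and let $\bA=W(\OO_{\Cf})$, with Frobenius $\sigma$ and Fontaine's map $\theta:\bA\to\OO_{\mathbf C}$. Fix a compatible system $\pi^\flat$ of $p$-power roots of $\pi$. It generates a field $K_\infty$, with absolute Galois group $G_\infty$. Putting $t=[\pi^\flat]$ embeds $W[[t]]$ in $\bA$ and $\OO$ in $W(\Cf)$.

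By \cite[Sections 3 and 4]{win}, $G_\infty$ is the absolute Galois group of $\bE=k((\pi^\flat))\subset\Cf$, and $G_K^u\cap G_\infty=G_\bE^{\psi_{K_\infty/K}(u)}$. Since $u_1(\pi)=pe_0$, Corollary \ref{cog} gives $G_K=G_K^{pe_0}G_\infty$. Hence
\begin{equation}\label{fon}
G_K^u=G_K^{pe_0}\,G_\bE^u\qquad(0<u\le pe_0).
\end{equation}
Let $\Our\subset W(\Cf)$ be the completed maximal unramified extension of $\OO$. The derivation $\partial$ extends to it, and still satisfies $\partial\sigma=p\sigma\partial$.

Extend $\tv$ to the valuation $\tv(\sum p^l[x_l])=\min_l(le+v(x_l))$ of $\bA[1/p]$. The completion is the ring $\bB=B^+_{\max}$. If $\epsilon$ is a generator of $\Z_p(1)\subset\Cf$, the fundamental exact sequence gives (\cite[Section 5.3]{fon}, \cite[Sections III.2--III.3]{col})
\begin{equation}\label{fund}
\bB^{\sigma=p}\cap\ker\theta=\Q_p\log[\epsilon].
\end{equation}

\begin{lem}\label{kum}
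There are $\tau_0,\lambda_0\in\bA\cap\Our$, with $\tau_0\notin p\bA$, such that
$$\sigma\tau_0=E\tau_0,\qquad\sigma\lambda_0=E\lambda_0+h,$$
and with the following properties. The group $G_\infty$ acts on $\tau_0$ by the cyclotomic character. The stabilizer in $G_\infty$ of $\lambda_0$ modulo $p^n$ is the stabilizer of a $p^n$-th root of $a$.
\end{lem}
\begin{proof}
The factor $a/\cE(h)$ has a compatible system of $p$-power roots in $K_\infty$, so we may assume that $a=\cE(h)$. The equations can be solved by successive approximation both in $\bA$ and in $\Our$. Their solutions in $W(\Cf)$ form the sets $\Z_p\tau_0$ and $\lambda_0+\Z_p\tau_0$, so they all lie in $\bA\cap\Our$. Reduction modulo $p$ shows that $\tv(\tau_0)=e_0$ and $\tv(\lambda_0)>0$.

We use the following remark: if $x\in\bA$ maps to $0$ in $W(k)$ and $v(\theta x)>e$, then $\tv(x)>e$. Indeed, all the digits of $x=\sum p^l[x_l]$ have positive valuation, and then $v(\theta x)>e$ forces $v(x_0)>e$.

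For $x=[\epsilon]-1$ the remark gives $e<\tv(\log[\epsilon])\le v(\epsilon-1)=pe_0\le2e$. So the elements of \eqref{fund} with $\tv>e$ form the group $\Z_p\log[\epsilon]$. Since $\sigma(E\Lambda)=p\Lambda$, the element $E\Lambda\tau_0$ belongs to \eqref{fund}, and its valuation is $e+e_0\le 2e$. After scaling $\tau_0$ by $\Z_p^\times$ we therefore have $E\Lambda\tau_0=\log[\epsilon]$. This gives the action on $\tau_0$.

Let $a^\flat$ be a compatible system of $p$-power roots of $a$. The two elements
$$z=E\Lambda\lambda_0+\cL(h),\qquad z'=\log[a^\flat]$$
lie in $\bB^{\sigma=p}$, and $\theta z=\log a=\theta z'$. Clearly $\tv(z-\cL(h))>e$. By Lemma \ref{ah} the remark applies to $x=[a^\flat]\exp(-\cL_0)-1$, so $\tv(z'-\cL(h))>e$ as well. Hence $z-z'\in\Z_p\log[\epsilon]$, and after changing $a^\flat$ we have $z=z'$. Finally, if $g\in G_\infty$ and $ga^\flat=\epsilon^{\kappa}a^\flat$, then $g\lambda_0=\lambda_0+\kappa\tau_0$.
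\end{proof}

We can now justify choices (2) and (3). Since $\z_q\in K$, the unit $\tau_0$ is $G_\infty$-invariant modulo $q$. So it is congruent modulo $q$ to some $s\in\OO^\times$, and $Es/\sigma(s)\equiv1\pmod q$. Moreover
$$\OO=(\sigma-1)\OO+\cR+p\OO.$$
Replacing $s$ by $s(1+p^jX)$ changes $Es/\sigma(s)$ by $-p^j(\sigma-1)X$ modulo $p^{j+1}$, so we reach (2) in the limit. As $U\equiv1\pmod p$, the same decomposition gives (3), say $H=h/\sigma(s)-(\sigma-U)X$.

Put $\tau=\tau_0/s$ and $\lambda=\lambda_0/s-X$. Then
\begin{equation}\label{frob}
\sigma\tau=U\tau,\qquad\sigma\lambda=U\lambda+H,
\end{equation}
and after scaling by $\Z_p^\times$ we may assume $\tau\equiv1\pmod q$. Differentiating \eqref{frob} shows that $\partial\tau/\tau$ and $\partial\lambda-(\partial\tau/\tau)\lambda$ satisfy \eqref{rec}. By uniqueness,
\begin{equation}\label{conn}
\partial\tau=\omega\tau,\qquad\partial\lambda=\omega\lambda+\eta.
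\end{equation}

From now on $n$ is fixed and $u_n=u_n(a)<pe_0$. By \eqref{fon} and Lemma \ref{kum},
\begin{equation}\label{transfer}
G_\bE^u\text{ fixes $\lambda$ modulo $p^n$ if and only if }u>u_n.
\end{equation}
The same holds for $n=1$, where $\bar\lambda^p-\bar\lambda=\bar H$ for the reductions modulo $p$. Thus $P_1(H)=u_1$ is positive and prime to $p$, and $v(\bar\lambda)=-u_1/p$.

We extend $P_j$ to $W(\Cf)$ by $P_j(\sum p^l[x_l])=\max_{l<j}(-v(x_l))$. Equivalently, $P_j(X)\le v(x)$ if and only if $[x]X\in\bA+p^jW(\Cf)$. This agrees with the earlier definition on $\OO$, and
\begin{gather*}
P_j(X+Y)\le\max\{P_j(X),P_j(Y)\},\qquad P_j(XY)\le P_j(X)+P_j(Y),\\
P_j(\sigma X)=pP_j(X),\qquad P_j(pX)=P_{j-1}(X).
\end{gather*}
By \'etaleness, the substitution $t\mapsto t(1+\xi)$ extends to the Taylor homomorphism
$$T:\Our\to\Our[[\xi]],\qquad TX=\sum_{m\geq0}\tbinom\partial mX\cdot\xi^m.$$
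The next lemma is a form of the description of breaks in \cite{as,xia}. We include a proof.

\begin{lem}\label{radius}
Let $\rho>0$ be rational and $X\in\Our$. Then $G_\bE^\rho$ fixes $X$ modulo $p^n$ if and only if $P_n(\binom\partial mX)-m\rho\to-\infty$ as $m\to\infty$.
\end{lem}
\begin{proof}
Let $\mathcal T_n$ be the ring of series $\sum z_m\xi^m$ over $W_n(\Cf)$ with $P_n(z_m)-m\rho\to-\infty$. It contains the image of $T(\OO)$, and $\mathcal T_1$ is the ring of functions on the closed disc $D=\{v(\xi)\ge\rho\}$.

Let $n=1$. The reduction $\bar X$ lies in a finite Galois extension $k((x))$ of $\bE$, with group $\mathcal G$. Write $\pi^\flat=f(x)$. The series $f$ defines a Galois covering of the punctured open unit disc over $\Cf$ by itself, with group $\mathcal G$. For a point $z$ of the source, Weierstrass preparation gives
$$v\big(f(z)/\pi^\flat-1\big)=\sum_{g\in\mathcal G}v(z/gx-1).$$
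Put $\xi=f(z)/\pi^\flat-1$. By the formula for the Herbrand function \cite[Chapter IV, Section 3, Lemma 3]{ser}, the preimage of $D$ is the union of the discs $|\mathcal G|\,v(z/gx-1)\ge\psi(\rho)$. The disc $D'$ containing $x$ is therefore a connected Galois covering of $D$, with group $\mathcal G_{\psi(\rho)}=\mathcal G^\rho$.

Now $\bar X$ is a function on $D'$, and $T\bar X$ is its expansion at $x$ in the parameter $\xi$. If $\bar X$ is $\mathcal G^\rho$-invariant, it descends to $D$, so $T\bar X\in\mathcal T_1$. Conversely, if $T\bar X\in\mathcal T_1$, its pullback to $D'$ agrees with $\bar X$ near $x$, hence everywhere. So $\bar X$ is invariant.

Let $n$ be arbitrary. Let $\mathbf M/\bE$ be a finite separable extension fixed by $G_\bE^\rho$, and let $\OO_{\mathbf M}\subset\Our$ be the corresponding finite \'etale $\OO$-algebra. The map $\mathcal T_n\to\mathcal T_1$ is surjective with nilpotent kernel. So $T:\mathbf M\to\mathcal T_1$ lifts to a map $\OO_{\mathbf M}\to\mathcal T_n$ extending $T|_\OO$, and by uniqueness of liftings to $W_n(\Cf)[[\xi]]$ this map is $T$. This proves ``only if''. Conversely, suppose $TX\in\mathcal T_n$. By the case $n=1$ we can write $X=X_0+pX_1$, with $X_0$ in such an $\OO_{\mathbf M}$. Then $TX_1\in\mathcal T_{n-1}$, and we conclude by induction.
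\end{proof}

To estimate the Taylor series of $\lambda$ we use the weight
$$N(X)=\max\{0,\ p^{n-j}P_j(X)\ (1\le j\le n)\}.$$
It is ultrametric, it depends only on $X$ modulo $p^n$, and it satisfies $P_n\le N$, $N(\sigma X)=pN(X)$ and $N(p\sigma X)\le N(X)$. On $\OO$ it is not increased by the operators $\binom\partial m$, which multiply each monomial by an integer. If $p^i\mid X$ and $p^l\mid Y$, then $P_j(XY)\le P_{j-l}(X)+P_{j-i}(Y)$, so
\begin{equation}\label{prod}
N(XY)\le p^{-l}N(X)+p^{-i}N(Y).
\end{equation}
For $R=\sum R_mt^{-m}\in\cR$ not divisible by $p^n$, comparing monomials gives
\begin{equation}\label{star}
P_n\Big(\sum_{j\ge0}(p\sigma)^j\partial R\Big)=N(R)=\max_{v_p(R_m)<n}m\,p^{\,n-1-v_p(R_m)}.
\end{equation}
Put $c=N(\beta)$, $M=\max\{N(H),3c/2\}$, and
$$I=\{X\in qW(\Cf):N(X)\le c\},\qquad J=\{X\in W(\Cf):N(X)\le M\}.$$
Both sets are stable under $p\sigma$. Since $q\ge3$, \eqref{prod} shows that $N\le2c/3$ on $I\cdot I$, and that $N\le c+M/3\le M$ on $I\cdot J$. In particular $1+I$ is a group, and $(1+I)J\subset J$.

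\begin{lem}\label{est}
We have $\omega,\tau-1\in I$ and $\eta,\lambda\in J$. Put $r=\max\{P_n(\eta),P_n(\omega)+u_1/p\}$ and $\Theta=\partial\lambda/\tau$. Then
$$P_n(\Theta)=r,\qquad c<r,\qquad M<2r.$$
\end{lem}
\begin{proof}
Iterating \eqref{rec} gives $\omega\in I$ and $\eta\in J$. Since $\partial U/U\in\partial\beta+I\cdot I$, \eqref{star} shows that $P_n(\omega)=c$ if $c>0$. From \eqref{frob} and \eqref{prod} we get
$$pN(\tau-1)\le\max\{N(\tau-1),c\},\qquad pN(\lambda)\le\max\{N(\lambda),M\}.$$
Hence $N(\tau-1)\le c/p$ and $N(\lambda)\le M/p$. It follows that $N(\tau^{-1}-1)\le c/p$. The Teichm\"uller representative $[\bar\lambda]$ also has $N\le M/p$, and $P_n(\omega[\bar\lambda])=P_n(\omega)+u_1/p$. By \eqref{conn},
\begin{equation}\label{four}
\Theta=\eta+\omega[\bar\lambda]+\omega(\lambda-[\bar\lambda])+\partial\lambda\,(\tau^{-1}-1).
\end{equation}

Suppose first that $N(H)>3c/2$. Then $M=N(H)$, and $N<M$ on $I\cdot J$. By \eqref{rec} we have $\eta-p\sigma\eta\in-\partial H+I\cdot J$, so \eqref{star} gives $P_n(\eta)=M$. The last three terms of \eqref{four} lie in $I\cdot J$. Thus $P_n(\Theta)=r=M>c$.

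Otherwise $M=3c/2$ and $c>0$. By \eqref{prod}, the last two terms of \eqref{four} have weights at most $c/p+M/(pq)$ and $M/q+c/p$, hence at most $c$. The second term has $P_n=c+u_1/p$, which is not an integer, while $P_n(\eta)\in\Z\cup\{-\infty\}$. Thus $P_n(\Theta)=r>c$, and $M<2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Extend $\sigma$ to $W(\Cf)[[\xi]]$ by $\sigma(\xi)=\xi^p$. Write $1+\xi^p=(1+\xi)^p(1+p\nu)$, with $\nu\in\xi\Z_p[[\xi]]$. From $T=(1+\xi)^\partial$ and $\partial\sigma=p\sigma\partial$ we obtain the formal identity
$$\sigma(TX)=\sum_{j\ge0}(p\nu)^j\,T\Big(\sigma\big(\tbinom\partial jX\big)\Big)\qquad(X\in\Our).$$
By \eqref{conn}, for $j\ge1$ we have $j!\binom\partial j\tau=A_j\tau$ and $j!\binom\partial j\lambda=A_j\lambda+B_j$, where
$$A_1=\omega,\quad B_1=\eta,\quad A_{j+1}=(\partial+\omega-j)A_j,\quad B_{j+1}=(\partial-j)B_j+A_j\eta.$$
So $A_j\in I\cap\OO$ and $B_j\in J\cap\OO$. The identity above now gives
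$$\sigma(T\tau)=\widetilde U\,T\tau,\qquad\sigma(T\lambda)=\widetilde U\,T\lambda+\widetilde H,$$
where
\begin{align*}
\widetilde U&=TU+\sum_{j\ge1}\frac{p^{j-1}\nu^j}{j!}\,T\big(p\sigma(A_j)U\big),\\
\widetilde H&=TH+\sum_{j\ge1}\frac{p^{j-1}\nu^j}{j!}\,T\big(p\sigma(A_j)H+p\sigma(B_j)\big).
\end{align*}
Since $p^{j-1}/j!\in\Z_p$, we have $\widetilde U\in U+\xi I[[\xi]]$ and $\widetilde H\in H+\xi J[[\xi]]$.

Put $S=T\tau/\tau$ and $z=(T\lambda-\lambda)/T\tau$. Then $S=\prod_{j\ge0}\sigma^j(U/\widetilde U)$, and
$$\sigma z-z=\frac V{\sigma S},\qquad\text{where}\quad V=\frac{(\widetilde U-U)\lambda+\widetilde H-H}{U\tau}\in\xi J[[\xi]].$$
The series $z$ begins with $\Theta\xi$, and $\sigma z$ has no linear term. So $V$ begins with $-\Theta\xi$.

Let $\mathcal A$ be the ring of series $\sum z_m\xi^m$ with $P_n(z_m)\le mr$ for all $m$. Let $\mathcal A_0$ be the ideal where all these inequalities are strict. Both are $\sigma$-stable and $\xi$-adically closed. We apply Lemma \ref{est}. Since $c<r$, we have $S^{\pm1}\in1+\mathcal A_0$. Since $M<2r$ and $P_n(\Theta)=r$, we have $V\in\mathcal A$ and $V\equiv-\Theta\xi\pmod{\mathcal A_0}$. Therefore
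$$\frac{T\lambda-\lambda}\tau=Sz=-S\sum_{j\ge0}\sigma^j\Big(\frac V{\sigma S}\Big)\equiv\sum_{j\ge0}\sigma^j(\Theta)\,\xi^{p^j}\pmod{\mathcal A_0}.$$
So $P_n(\tau^{-1}\binom\partial m\lambda)\le mr$ for $m\geq1$, with equality when $m$ is a power of $p$. Multiplication by the unit $\tau$ changes $P_n$ by a bounded amount. By Lemma \ref{radius}, $G_\bE^\rho$ fixes $\lambda$ modulo $p^n$ exactly when $\rho>r$. Comparing with \eqref{transfer} gives $u_n=r$.
\end{proof}

\begin{oss}
For $n=2$ the recursions are solved at once, and the formula reads
$$u_2=\max\{P_2(\partial H+p\sigma(\partial H)-\beta\,\partial H),\ P_2(\beta)+u_1/p\}.$$
\end{oss}

\section{Ramification groups, Artin conductors and discriminants}

We now put the pieces together.

\begin{teo}\label{main}
For every $a\in K^\times\setminus K^{\times p}$ and every $n\ge1$,
$$u_n(a)=\begin{cases}ne+e_0-\delta(a)&\text{if }\delta(a)\le ne-e_0,\\[2pt]
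\max\Big\{P_n(\eta),\ P_n(\omega)+e_0-\dfrac{i(a)}p\Big\}&\text{otherwise.}\end{cases}$$
Let $F/\Q_p$ be finite, $L=F(\z_m,\sqrt[m]{a_1},\dots,\sqrt[m]{a_l})$ and $K=\breve F(\z_q)$. Let $\Delta$ be generated by $K^\times$, $\z_m$ and the $\sqrt[m]{a_j}$. Then
$$\Gal(K(\Delta)/K)^u=\Gal\big(K(\Delta)/K(\Delta_u)\big),\qquad\Delta_u=\{y\in\Delta:u(y)<u\},$$
where $u(y)$ is given by Proposition \ref{red} and the formula above. The groups $\Gal(L/F)^u$ are obtained from these by Proposition \ref{desc}.
\end{teo}
\begin{proof}
The first line is Theorem \ref{large}. If $\delta(a)>ne-e_0$, that theorem gives $u_n(a)<2e_0\le pe_0$, so Theorem \ref{small} applies. The rest was proved in Section 3.
\end{proof}

\begin{cor}
The upper breaks of $K(\Delta)/K$ lie in $\frac1p\Z$. The positive upper breaks of $L/F$ lie in $\frac1{p(p-1)}\Z$ if $p$ is odd, and in $\frac14\Z$ if $p=2$.
\end{cor}
\begin{proof}
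The number $e_0$ is an integer and $\delta(a)\in\frac1p\Z$. In Proposition \ref{desc}, $e_1$ divides $p-1$ and $c$ is an integer.
\end{proof}

The Artin conductor of an irreducible character $\chi$ is $\chi(1)(1+c^\chi)$, where $c^\chi$ is the last $u$ such that $G^u\not\subset\ker\chi$ (and $c^\chi=-1$ for $\chi$ unramified). So Theorem \ref{main} determines the conductors over $F$. Over $K$ the answer has a simple form.

\begin{cor}\label{cond}
Let $\Delta$ be a radical group over $K$. The discriminant of $K(\Delta)/K$ has valuation
$$\sum_{y\in\Delta/K^\times}(1+u(y)).$$
If $K(\Delta)/K$ is Galois and $\chi$ is an irreducible character of its group, then
$$f(\chi)=\chi(1)\big(1+\max\{u(y):y\in\Delta\text{ fixed by }\ker\chi\}\big).$$
\end{cor}
\begin{proof}
The valuation of the discriminant is the Artin conductor of the permutation representation $V$ on the embeddings of $K(\Delta)$. This equals
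$$\operatorname{codim}V^{G_K^0}+\int_0^\infty\operatorname{codim}V^{G_K^u}\,du,$$
and $\dim V^{G_K^u}=[K(\Delta_u):K]=[\Delta_u:K^\times]$. The second formula follows from Corollary \ref{cog}, applied to the fixed field of $\ker\chi$.
\end{proof}

The next corollary gives a recipe of the kind asked for in \cite{sh4}.

\begin{cor}\label{ab}
Suppose that $\z_{p^n}\in K$. The conductor exponent of the cyclic extension $K(\sqrt[p^n]{a})/K$ is $1+ne+e_0-\delta(a)$ if $\delta(a)\le ne-e_0$. Otherwise, writing $H=\sum H_mt^{-m}$, it is
$$1+\max_{v_p(H_m)<n}m\,p^{\,n-1-v_p(H_m)},$$
where $s$ is chosen with $\sigma(s)\equiv Es\pmod{p^n}$.
\end{cor}
\begin{proof}
Such an $s$ exists because $\tau_0$ is $G_\infty$-invariant modulo $p^n$. Then $U\equiv1$ and $\omega\equiv0$ modulo $p^n$, and \eqref{star} computes $P_n(\eta)$.
\end{proof}

For example, let $K=\breve\Q_p(\z_{p^l})$ with $p$ odd, as in \cite[Section 4]{obu}. Here $d=le-e_0+1$, so $\delta(a)<le+1$. The first line of Theorem \ref{main} therefore gives $u_n(a)$ for all $a$ when $n>l$, and Corollary \ref{ab} covers $n\le l$.

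We finish with tame base fields, where the answer takes the form found in \cite{viv}. Write $C(p^j)$ for the cyclic group of order $p^j$.

\begin{cor}
Let $p$ be odd and let $F/\Q_p$ be tame with ramification index $e$. Let $a\in F^\times$ not be a $p$-th power in $\breve F$, and compute $i=i(a)$ and $\delta=\delta(a)$ in $\breve F$. Then
$$u_1=pe_0-i,\qquad u_n=ne+e_0-\delta\quad(n\ge2),$$
and the discriminant of $F(\sqrt[p^n]{a})/F$ has valuation
$$nep^n+p^n-1-(p-1)i-(p^n-p)\delta.$$
Suppose moreover that $\z_p\notin F$. Let $r\ge n$, $\Gamma=\Gal(F(\z_{p^r})/F)$ and $G=\Gal(F(\z_{p^r},\sqrt[p^n]{a})/F)$. Then $G=C(p^n)\rtimes\Gamma$, and for $u>0$
$$G^u=C(p^{n-j})\rtimes\{g\in\Gamma:g\equiv1\bmod p^{\min(r,\lceil u/e\rceil)}\},\qquad j=\#\{l\le n:u_l<u\}.$$
\end{cor}
\begin{proof}
Here $d=e$, so $\delta<e+e_0$ and $w_n>e\ge2e_0$ for $n\ge2$. Now apply Theorem \ref{large} and the remark after its proof. The argument of Corollary \ref{cond}, with the orbits of $G_F^u$ counted over $\breve F(\z_p)$, gives the valuation $\sum_{l=1}^n(p^l-p^{l-1})(1+u_l)$. This is the stated number.

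If $\z_p\notin F$, choose $g\in G$ with $\chi_g\not\equiv1\pmod p$, and take the root of $a$ fixed by $g$. By the commutator formula \eqref{comm}, a normal subgroup of $G$ which contains $(\kappa,\chi)$ contains $(\kappa,1)$. Hence $G=C(p^n)\rtimes\Gamma$ and $G^u=(G^u\cap C(p^n))\rtimes\Gamma^u$. The first factor is determined by the $u_l$. The second is given by \cite[Chapter IV, Section 4]{ser} and \eqref{herb}.
\end{proof}

\begin{oss}
Let $F=\Q_p$ with $p$ odd, and let $a=p^\mu\z(1+\gamma)$ not be a $p$-th power, where $\z^{p-1}=1$ and $p\mid\gamma$. For $n\ge2$ we find
$$u_n=\begin{cases}n+\frac1{p-1}&\text{if }p\nmid\mu,\\[2pt]
n-1+\frac1{p-1}&\text{if }p\mid\mu\text{ and }p^2\nmid\mu+\gamma,\\[2pt]
n-1+\frac1{p(p-1)}&\text{if }p^2\mid\mu+\gamma.\end{cases}$$
The first two values are those of \cite[Theorems 6.5 and 5.8]{viv}. The third is excluded by the hypothesis of that paper, and corresponds to the exceptional conductor of \cite{cm,sh1}.
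\end{oss}

\end{document}
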